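# Categorical quantum simulation beyond truncation: optimal coding of $SU(N)$ Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Categorical quantum simulation sends the bordisms of a field theory directly to quantum circuits. It was proposed by Zhu, who treated two-dimensional $SU(3)$ Yang–Mills theory cut down to three representations and argued that the method saves qubits. We simulate the untruncated $SU(N)$ theory, for every $N$, on oriented surfaces of any topology. The circuits have operator-norm error $\delta=e^{-L}$ and the largest possible success probability. For a surface of negative Euler characteristic the gate count is polynomial in $\log N$ and $L$, and for a disc it is polynomial in $N$ and $L$. We also determine the saving in qubits. A pair of pants of zero area requires
$$\Theta\Big(1+\frac LN+\sqrt{L/\ln(2+N^2/L)}\Big)$$
qubits per circle, with absolute constants. An explicit code attains this number, ancillas included, and no coding does better. We obtain the corresponding law for every genus and area.

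## Introduction

In Feynman's paradigm [1], one programs a controllable system to follow the Hamiltonian evolution of another system. For a gauge theory this means choosing a lattice and a cutoff on the representations carried by each link [2]. Schmidhuber and Harrow [3] recently gave such a simulation for all groups $SU(N)$. With highest weights bounded by $\Lambda$, a link has $O(N^2\log\Lambda)$ label qubits, and the cost is polynomial in $N$ and $\log\Lambda$. Smaller registers are available at leading order in $1/N$ [4].

Zhu [5] proposed instead to simulate a theory by a functor into the category of quantum circuits. This covers non-unitary processes, such as a change in the topology of space. The example in [5] is two-dimensional $SU(3)$ Yang–Mills theory restricted to the representations $\mathbf 1,\mathbf 3,\bar{\mathbf 3}$. No bound is given there on the truncation error, the success probability or the number of qubits saved. The circuits also need repair, because their derivation replaces a sum of tensor products by a tensor product of sums. The resulting operator has operator-Schmidt rank one between the two registers, whereas the intended multiplication has rank three.

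Related work measures the complexity of a bordism by its pants decomposition [6] and gives a ZX calculus for two-dimensional Yang–Mills theory [7]. Our concern is the cost in qubits and elementary gates. This leads to the problem of counting representations of bounded dimension. The count is known asymptotically for a fixed group [8]. For growing rank there are upper bounds on the count [9] and lower bounds on dimensions [10]. We need, and prove, a two-sided estimate that is uniform in the rank.

In this paper we construct the simulation for all $N$ and any accuracy. It has three features.

1. The success probability is optimal on every input.
2. For every surface of negative Euler characteristic, the gate count is polylogarithmic in $N$.
3. For such a surface with at least two boundary circles, the number of qubits per circle is optimal up to an absolute constant.

We first fix the circuit model and define an optimal simulation. We then recall the field theory and state the main theorem. The proof treats the coding, the operators $\mu$ and $\Delta$, the boundary states, the operators $\eta$ and $\epsilon$, and the lower bound, in that order. The discussion explains why gluing circuits for the four generators cannot give the same result.

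We write $A\lesssim B$ if $A\le cB$ for an absolute constant $c$, and $A\asymp B$ if also $B\lesssim A$.

## The category of quantum circuits $\mathbf{QC}$

The objects of $\mathbf{QC}$ are finite quantum registers, and its morphisms are linear maps [11]. A *circuit* adds ancillas in the state $|0\rangle$, applies one- and two-qubit gates, and measures some of the qubits. It succeeds if all outcomes are $0$. Its success branch is a contraction $A$, and we say that the circuit implements $A$.

We use three known results.

- **(T1)** Iterated addition, iterated multiplication and division of binary integers are computable in logarithmic space [12]. So is any fixed composition of such operations.
- **(T2)** A computation in space $S$, at least logarithmic in the input length, can be made reversible in space $O(S)$ and time $2^{O(S)}$ [13]. Any output bit can therefore be computed by a circuit with $O(S)$ clean ancillas and $2^{O(S)}$ gates.
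- **(T3)** Suppose that a circuit without input has a success branch $v$ with $\|v\|\ge\kappa$. Fixed-point amplitude amplification prepares $v/\|v\|$ to error $\delta$, using the circuit and its inverse $O(\kappa^{-1}\log(1/\delta))$ times [14].

Non-unitary gates come from duality quantum computing, also called linear combination of unitaries [15]. We apply it to binary digits, in the spirit of [16].

**Lemma 1.** Let $z(x)$ be complex numbers of modulus at most one, indexed by $b$-bit strings, and let $s\ge b+p$. Suppose that $|z(x)|$ and $\arg z(x)/2\pi$ are computable to $p$ binary places in space $O(\log s)$, from $x$ and $\mathrm{poly}(s)$ bits of classical data. Then $\sum_x z(x)|x\rangle\langle x|$ can be implemented to error $O(2^{-p})$ with $\mathrm{poly}(s)$ gates and $O(b)$ ancillas.

*Proof.* If $2^b\le s$, use one controlled rotation and one controlled phase for each $x$.

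Otherwise $\log_2 s<b$, so (T2) needs only $O(b)$ ancillas, the classical data being built into the gates. Let $\sum_{j=1}^p z_j2^{-j}$ be the binary approximation of $|z(x)|$, and put $z_0=0$. Prepare
$$2^{-p/2}|0\rangle+\sum_{j=1}^p2^{-j/2}|j\rangle$$
on $O(\log p)$ qubits. Flip a flag qubit if $z_j=0$, and undo the preparation. The success branch multiplies $|x\rangle$ by $\sum_j z_j2^{-j}$. Apply the phase one binary digit at a time. ∎

The same two cases show that a Boolean function of $x$ computable in space $O(\log s)$ can be evaluated with $O(b)$ ancillas and $\mathrm{poly}(s)$ gates.

## Definition of optimal categorical quantum simulation

Let $\mathcal H$ be the Hilbert space of one circle, and let $Z:\mathcal H^{\otimes m}\to\mathcal H^{\otimes n}$ be bounded and nonzero. A *coding* on $b$ qubits is a bounded linear map $E:\mathcal H\to(\mathbb C^2)^{\otimes b}$. A circuit implementing $A$ is a *$\delta$-simulation* of $Z$ if
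$$\Big\|(E^\dagger)^{\otimes n}AE^{\otimes m}-\frac{Z}{\|Z\|}\Big\|\le\delta. \tag{1}$$
The norm is taken on the whole infinite-dimensional space, so (1) includes the truncation error.

Our coding is a partial isometry, and our circuits end by checking that each output lies in its range. They therefore succeed on an encoded unit vector $\psi$ with probability $\|Z\psi\|^2/\|Z\|^2+O(\delta)$. This is optimal for every $\psi$, since a success branch $cZ$ must have $|c|\le1/\|Z\|$.

## Topological quantum field theory with area

An irreducible representation $R$ of $SU(N)$ has Dynkin labels $p_1,\dots,p_{N-1}\ge0$. Its dimension and Casimir eigenvalue are
$$d_R=\prod_{1\le i<j\le N}\Big(1+\frac{p_i+\dots+p_{j-1}}{j-i}\Big), \tag{2}$$
$$C_R=\sum_{k,l}p_kp_l\Big(\min(k,l)-\frac{kl}N\Big)+\sum_kp_k\,k(N-k). \tag{3}$$
All coefficients in (3) are positive. The vectors $|R\rangle$ form an orthonormal basis of $\mathcal H$.

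Let $\Sigma$ be a connected oriented surface of genus $g$ and area $a$, with $m$ incoming and $n$ outgoing circles. Its Euler characteristic is $\chi=2-2g-m-n$. Yang–Mills theory assigns to it the operator [17, 18]
$$Z(\Sigma)=\sum_Rw_R\,|R\rangle^{\otimes n}\langle R|^{\otimes m},\qquad w_R=d_R^{\chi}e^{-aC_R}. \tag{4}$$
The pairs of pants $\mu,\Delta$ have $\chi=-1$, and the discs $\eta,\epsilon$ have $\chi=1$. The parameter $\beta$ of [5] equals $a/2$.

We allow complex $a$ with rational real and imaginary parts, which includes real-time evolution. We require $\alpha=\operatorname{Re}a\ge0$, and $\alpha>0$ when $\chi\ge0$. Without the last condition, (4) is either unbounded or a unitary cylinder, and neither is a norm limit of finite-rank operators.

Guralnick, Larsen and Manack [9] proved that
$$d_R\ge\prod_k(1+p_k)^{\min(k,N-k)}. \tag{5}$$
They also proved that at most $D$ irreducible representations have dimension at most $D$. Hence
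$$\sum_Rd_R^{-t}\le\zeta(t)\qquad(t>1). \tag{6}$$

If $m,n\ge1$, then $\|Z(\Sigma)\|=\max_R|w_R|=1$. If exactly one of $m,n$ vanishes, then $\|Z(\Sigma)\|^2=\sum_R|w_R|^2$. For $\chi\le-1$ this sum lies in $[1,\pi^2/6]$.

## The categorical quantum simulation of $SU(N)$ Yang–Mills theory

Define two strictly increasing functions, both vanishing at $0$:
$$f_1(x)=\frac xN+\sqrt{\frac{x}{\ln(2+N^2/x)}},\qquad f_2(x)=N\ln\Big(1+\sqrt{x/N^3}\Big).$$
For $\chi\le0$ put
$$Q(L)=\min\{f_1(L/|\chi|),\ f_2(L/\alpha)\}, \tag{7}$$
where a term with zero denominator is omitted. Bernoulli's inequality gives $f_i(cx)\le cf_i(x)$ for $c\ge1$. Thus $Q(cL)\le cQ(L)$.

Let $|\Sigma|$ be $m+n$ plus the *binary length* of $N$, $g$ and $a$.

**Theorem.** For every $N\ge2$ there are explicit codings $E_b$, independent of the surface and the accuracy, with the following properties. Let $\Sigma$ be as above with $m+n\ge1$, and let $\delta=e^{-L}\le1/9$.

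1. Suppose that $\chi\le-1$, or that $\Sigma$ is a cylinder with $m=n=1$. There is $b_0\lesssim1+Q(L)$ such that, for every $b\ge b_0$, $Z(\Sigma)$ has a $\delta$-simulation with coding $E_b$. It uses $\mathrm{poly}(|\Sigma|,L,b)$ gates and $O((m+n)b)$ qubits in total.
2. Suppose in addition that $m+n\ge2$. Every $\delta$-simulation, with any coding and any number of gates, has $1+b\gtrsim1+Q(L)$.
3. The remaining surfaces are the discs and the annuli with both circles on the same side. Each has a $\delta$-simulation with coding $E_b$ and $\mathrm{poly}(N,|\Sigma|,L,b)$ gates for every $b\ge b_0$, where $b_0\lesssim N\ln(NL(2+1/\alpha))$.

The circuits can be generated classically in time polynomial in the same parameters.

For $\chi\le-1$ we have $b_0\lesssim L/N+\sqrt L$. The gate count is then polylogarithmic in $N$, $g$ and $1/\delta$.

For a disconnected surface, take the tensor product of the circuits and divide $\delta$ among the components. Closed components only contribute scalar factors.

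### The coding

Put $h=\lfloor N/2\rfloor$. Split the labels into a left half $p_1,\dots,p_h$ and a right half $p_{N-1},\dots,p_{h+1}$. Number each half from its outer end. This is the splitting used at large $N$ by Gross and Taylor [19].

We record each half by its nonzero labels and the gaps between them. Gap codes of this kind are known for integer partitions [20]. What we have to establish is how the code length depends on $d_R$ and $C_R$.

Let $\langle x\rangle$ be the Elias delta code of an integer $x\ge1$ [21]. It is prefix-free, and its length is
$$\lfloor\log_2x\rfloor+2\lfloor\log_2(\lfloor\log_2x\rfloor+1)\rfloor+1\le2\log_2x+2 .$$
Suppose that the nonzero labels of a half are at positions $k_1<k_2<\cdots$. Put $k_0=0$ and $\gamma_t=k_t-k_{t-1}$. Write $1\langle\gamma_t\rangle\langle p_{k_t}\rangle$ for each $t$, and then a final $0$.

Concatenating the two halves gives a prefix-free code $c(R)$, of length $\ell(R)$. Define
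$$E_b|R\rangle=\begin{cases}|c(R)\,0\cdots0\rangle,&\ell(R)\le b,\\ 0,&\ell(R)>b.\end{cases}$$

**Lemma 2.** For every $N$ and $R$:

- (a) $\ell(R)\lesssim1+f_1(\ln d_R)$;
- (b) $\ell(R)\lesssim1+f_2(C_R)$;
- (c) $2^{\ell(R)}\lesssim d_R^2$.

*Proof.* For (c), a nonzero label $p$ at position $k$ of a half contributes a factor at most $32k^2p^2$ to $2^{\ell(R)}$. It contributes at least $4^{k-1}p^2$ to the square of the right side of (5). The ratio is at most one for $k\ge7$, and each position occurs at most twice. This proves (c).

Conjugation preserves $d_R$ and $C_R$ and reverses the labels. For (a) and (b) it therefore suffices to bound
$$B=\sum_t\ln(2\gamma_tp_{k_t})$$
for the left half, which we may assume is nonzero.

*A bound with a free scale.* Divide the positions into blocks $[u,2u)\cap[1,h]$, where $u=1,2,4,\ldots\le h$. Let $M_u$ be the sum of the labels in a block. Fix an integer $K\in[1,h]$, and put
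$$v=\max(u,K),\qquad Y_u=\ln(1+M_u/v).$$

Suppose that the block has $r\ge1$ nonzero labels. Then $r\le\min(u,M_u)$, and their gaps sum to at most $2u$. By the arithmetic–geometric mean inequality, the block contributes
$$B_u\le r\ln\frac{2u}r+r\ln\frac{2M_u}r\le r\ln\frac{2u}r+u\ln\Big(1+\frac{2M_u}u\Big).$$
The second step uses that $r\ln(1+A/r)$ increases with $r$. Below we also use $r\ln(A/r)\le A/e$.

If $u\le K$, then $1+2M_u/u\le(2K/u)(1+M_u/K)$. Hence
$$B_u\le u\big(1+\ln(2K/u)\big)+uY_u .$$

If $u>K$, then $r\le uY_u/\ln2$. Hence
$$B_u\le r\ln\frac{2K^2}{ur}+2r\ln\frac uK+2uY_u\le\frac{K^2}u+\Big(2+3\ln\frac uK\Big)uY_u .$$

The terms without $Y_u$ sum to $O(K)$ over dyadic $u$. Therefore
$$B\le O(K)+\sum_u\Big(2+3\ln\frac vK\Big)uY_u. \tag{8}$$

*Proof of (a).* For each block put $l_0=\min(2v-1,h)$, so that $l_0\ge v$. Consider the factors of (2) with $u/2<i\le u$ and $l=j-1\in[l_0,N-1]$. Different blocks use different factors, because their ranges of $i$ are disjoint.

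Each such factor contains all labels of the block, and $j-i\le l$. By concavity, its logarithm is at least
$$\ln(1+M_u/l)\ge(v/l)\,Y_u .$$
Moreover,
$$\sum_{l=l_0}^{N-1}\frac1l\ge\ln\frac N{l_0}\ge\max\Big\{\ln2,\ \ln\frac N{2v}\Big\}\ge\frac12\ln\frac Nv .$$
There are at least $u/2$ values of $i$, and all unused factors of (2) are at least one. Thus
$$\ln d_R\ge\frac14\sum_uuY_u\,v\ln\frac Nv. \tag{9}$$

Put $t=v/K\ge1$. Since $N/v\ge2$, we have $\ln(N/K)\le(1+\log_2t)\ln(N/v)$. Also $(2+3\ln t)(1+\log_2t)\le9t$, as one sees by expanding $t=e^{\ln t}$ to second order. Comparing (8) and (9) term by term gives
$$B\le O(K)+\frac{36\ln d_R}{K\ln(N/K)}. \tag{10}$$

It remains to choose $K$. Put $x=\ln d_R$. If $x>N^2$, the choice $K=h$ gives $B\lesssim x/N$.

If $x\le N^2$, put $z=N^2/x$ and $y=\sqrt{x/\ln(2+z)}$. Then $(N/y)^2=z\ln(2+z)\ge z\ge1$. It follows that $y\le N$ and $x\le2y^2\ln(2N/y)$. Take $K=\min(h,\lceil y\rceil)$.

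- If $y\ge1$, then $y/3\le K\le2y$ and $\ln(2N/y)\le3\ln(N/K)$. So (10) gives $B\lesssim y$.
- If $y<1$, then $K=1$ and $x\le2\ln(2N)$. So $B\lesssim1$.

This proves (a).

*Proof of (b).* Let $P=\sum_{k\le h}kp_k$. By (3),
$$\sum_uuM_u\le P\le2C_R/N .$$

If $P\le h^2$, take $K=\lceil\sqrt P\rceil$. Use $Y_u\le M_u/v$ and $2+3\ln t\le3t$ in (8). This gives $B\le O(K)+3P/K\lesssim\sqrt P$.

If $P>h^2$, take $K=h$. Since $\sum_uu\le2h$, Jensen's inequality gives $B\le O(h)+4h\ln(1+P/(2h^2))$.

In both cases $B\lesssim N\ln(1+\sqrt P/N)\lesssim f_2(C_R)$. ∎

We next compare the code length with the number of representations that matter. For $\chi\le0$ let
$$\nu(L)=\#\{R:|w_R|\ge e^{-L}\},\qquad b(L)=\max\{\ell(R):|w_R|\ge e^{-L}\}.$$

**Lemma 3.** Uniformly in $N$, $\chi$, $\alpha$ and $L>0$,
$$1+\log_2\nu(L)\asymp b(L)\asymp1+Q(L).$$
In particular, $1+\ln\#\{R:d_R\le e^x\}\asymp1+f_1(x)$.

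*Proof.* If $|w_R|\ge e^{-L}$, then $|\chi|\ln d_R\le L$ and $\alpha C_R\le L$. Lemma 2 gives $b(L)\lesssim1+Q(L)$. The code is prefix-free, so $\nu(L)\le2^{b(L)}$. It remains to bound $\nu$ from below.

For $K\le h$, the Young diagrams with at most $K$ rows and $W$ columns give $\binom{K+W}K$ distinct representations. By the Cauchy decomposition, each occurs in $\mathrm{Sym}^j(\mathbb C^N\otimes\mathbb C^K)$ for some $j\le KW$. Together with (3), this gives
$$d_R\le\binom{NK+KW}{KW},\qquad C_R\le KW(W+N).$$

Let $q\ge1$ be real. If $q\le h$, take $K=W=\lfloor q\rfloor$. There are at least $2^{q/2}$ diagrams. With $t=N/q\ge2$, they satisfy $\ln d_R\lesssim q^2\ln2t$ and $C_R\le2Nq^2$. Since $\ln2t\le t$,
$$f_1(q^2\ln2t)\le q+q\sqrt{\frac{\ln2t}{\ln(2+t)}}\lesssim q,\qquad f_2(2Nq^2)\le\sqrt2\,q .$$

If $q>h$, take $K=h$ and $W=h\lceil e^{q/h}\rceil$. There are at least $(W/h)^h\ge e^q$ diagrams. They satisfy
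$$\ln d_R\le Nh\ln\big(e(1+W/N)\big)\lesssim Nq,\qquad C_R\lesssim N^3e^{2q/h}.$$
Since $N\le3h<3q$, we again get $f_1(\ln d_R)\lesssim q$ and $f_2(C_R)\lesssim q$.

So there is an absolute constant $c_0$ such that, for every $q\ge1$, at least $2^{q/2}$ representations have both $f_1(\ln d_R)\le c_0q$ and $f_2(C_R)\le c_0q$.

Take $q=Q(L/2)/c_0$. If $q<1$, there is nothing to prove. Otherwise these representations satisfy $|\chi|\ln d_R\le L/2$ and $\alpha C_R\le L/2$. Hence $\log_2\nu(L)\ge q/2\ge Q(L)/(4c_0)$. ∎

### The operators $\mu$ and $\Delta$ and their composites

Formula (2) has order $N^2$ factors. To obtain a cost polynomial in $\log N$, we evaluate it directly from the codeword.

**Lemma 4.** Let $\chi\le0$ and $s=|\Sigma|+b+p$. In space $O(\log s)$ one can decide whether a $b$-bit string begins with a codeword $c(R)$ and, if so, find $\ell(R)$. One can also compute $|w_R|$ and $\arg w_R/2\pi$ (modulo one) to error $O(2^{-p})$.

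*Proof.* Parsing needs a constant number of pointers, together with additions and comparisons. By (T1), formula (3) gives $C_R$ exactly from the nonzero labels.

The phase is $-C_R\operatorname{Im}a$. To reduce it modulo $2\pi$, supply $\mathrm{poly}(s)$ digits of $1/2\pi$ as classical data. Replace $e^{-\alpha C_R}$ by $0$ if $\alpha C_R\ge p$, and otherwise by its Taylor polynomial of degree $8p$.

It remains to approximate $d_R^\chi$ for $\chi\le-1$ and nontrivial $R$. If $|\chi|\ge p$, output $0$. If $N\le8p$, use (2) directly.

Suppose now that $N>8p$. Put $\lambda_i=p_i+\dots+p_h$ and $P=\sum_{i\le h}\lambda_i=\sum_{k\le h}kp_k$. The factors of (2) with $i\le h<j$ give
$$d_R\ge\prod_{i\le h}(1+\lambda_i/N)^{N/2}\ge(1+P/N)^{N/2}.$$
If $P\ge2p$, then $d_R\ge2^p$ and we output $0$. Do the same for the right half.

Otherwise all nonzero labels lie at distance less than $2p$ from the ends. Call $i$ a *middle* index if $2p<i\le N-2p$. Factors of (2) with two middle indices equal one. There are $O(p^2)$ factors with no middle index. For fixed $i\le2p$, the factors with middle $j$ telescope:
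$$\prod_{l=A}^{A'}\Big(1+\frac{\lambda_i}l\Big)=\prod_{c=1}^{\lambda_i}\frac{A'+c}{A-1+c},\qquad A=2p+1-i,\quad A'=N-2p-i.$$
The same holds at the right end. Thus $d_R$ is a ratio of products of $O(p^2)$ integers of length $O(s)$, and (T1) applies. ∎

*Proof of part 1 for $m,n\ge1$.* Take $b_0=b(L)$, which is $O(1+Q(L))$ by Lemma 3. The circuit has three steps.

1. Add the first input register, bit by bit, to each other input register. Require those registers to read zero.
2. On the first register, multiply the padded codeword of $R$ by $w_R$, and every other string by $0$. Use Lemmas 1 and 4 with $p=O(L)$.
3. Copy this register by CNOT gates into $n-1$ fresh registers.

After coding and decoding, the result has the form (4) with modified coefficients. Those with $\ell(R)\le b$ are within $\delta$ of $w_R$. The others are zero, and for them $|w_R|<\delta$. The norm of the error is the largest error in a coefficient, so (1) holds. ∎

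### Boundary states of negative Euler characteristic

*Proof of part 1 for $m=0$ or $n=0$.* Let $m=0$ and $\chi\le-1$. Take $b_0=b(8L)\lesssim1+Q(L)$. By (6), the omitted representations have total weight
$$\sum_{\ell(R)>b}|w_R|^2\le\delta^4\sum_R|w_R|^{3/2}\le3\delta^4. \tag{11}$$

We use quantum rejection sampling [22], with the code itself as the trial distribution.

Apply Hadamard gates to $b$ fresh qubits. Compute the length of the codeword with which the string begins, taking it to be $b$ if there is none. Apply Hadamard gates to all later qubits, and uncompute the length. This is possible because the codeword is unchanged. The state is now
$$\sum_{\ell(R)\le b}2^{-\ell(R)/2}E_b|R\rangle+(\text{strings that begin with no codeword}).$$

By Lemma 2(c), there is an absolute $\kappa>0$ with $\kappa2^{\ell(R)/2}|w_R|\le1$ for all $R$. Apply the diagonal operator with entries $\kappa2^{\ell(R)/2}w_R$ on padded codewords and $0$ elsewhere. Lemmas 1 and 4 provide it with $p=O(L+b)$.

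Up to an error $O(\delta^2)$, which we may make as small a multiple of $\delta^2$ as we wish, the success branch is $\kappa\sum_Rw_RE_b|R\rangle$. This vector has norm at least $\kappa$, because the trivial representation has $w_R=1$. By (T3), $O(L)$ rounds prepare the normalized state to error $\delta/2$.

Copy the result into $n$ registers. The truncation (11) changes the normalized state by at most $2\sqrt3\,\delta^2<\delta/2$, so (1) holds.

If $n=0$, then $Z(\Sigma)$ is the adjoint of a boundary state of area $\bar a$. Run the circuit for that state backwards and require all qubits to read zero. ∎

### The operators $\eta$ and $\epsilon$

*Proof of part 3.* By taking adjoints we may assume $m=0$, so that $\chi\in\{0,1\}$. The phases and the copying are done as before. It suffices to prepare
$$\sum_R\sqrt{\pi(R)}\,E_b|R\rangle,\qquad\pi(R)\propto d_R^{2\chi}e^{-\tau C_R},\quad\tau=2\alpha. \tag{12}$$
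In this proof, "polynomial" refers to $N$, $|\Sigma|$ and $L$.

*Large area.* Let $P=\sum_kp_k\min(k,N-k)$. The representation $R$ occurs in a product of $P$ defining or conjugate representations, so $d_R\le N^P$. Also $C_R\ge NP/2$. A representation is determined by a pair of partitions of total size $P$, and there are at most $4^P$ such pairs.

For $\tau\ge4L+6$, the nontrivial representations therefore have total weight at most
$$\sum_{P\ge1}\big(4N^2e^{-\tau N/2}\big)^P\le\delta^4 .$$
In that case we output the trivial representation. Assume from now on that $\tau<4L+6$.

*Removing the centre of mass.* We use the free-fermion coordinates of the theory [23]. Integers $x_1>\dots>x_N$ determine $R$ by $p_k=x_k-x_{k+1}-1$. Writing $\bar x$ for their mean, we have
$$d_R\propto V(x)=\prod_{i<j}(x_i-x_j),\qquad C_R=\sum_i(x_i-\bar x)^2-\text{const}.$$
Introduce $y\in\{0,\frac1N,\dots,\frac{N-1}N\}$ and the weight
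$$\omega(y,x)=V(x)^{2\chi}\prod_i\varphi(x_i),\qquad\varphi(x)=e^{-\tau(x-y)^2}.$$

Put $J=\sum_ix_i-Ny$. The representation $R$ fixes $x$ up to a common integer shift. Hence $(y,x)\mapsto(R,J)$ is a bijection onto all pairs with $J\in\mathbb Z$. Since $\sum_i(x_i-y)^2=\sum_i(x_i-\bar x)^2+J^2/N$, we obtain
$$\omega(y,x)\propto\pi(R)\,e^{-\tau J^2/N}. \tag{13}$$
So the state with amplitudes proportional to $\sqrt\omega$ is the tensor product of (12) with a Gaussian state in $J$.

*Finite registers.* The total weight is at least $e^{-\tau N^3}$, as the point $y=0$, $x=(N-1,\dots,0)$ shows. Also $V(x)^2\le\prod_i(1+|x_i|)^{2N}$. The configurations with some $|x_i|>X$ therefore have weight at most
$$Ne^{-\tau(X-1)^2/2}S^N,\qquad S=\max_y\sum_{x\in\mathbb Z}(1+|x|)^{2N}e^{-\tau(x-y)^2/2}.$$
Here $\ln S\lesssim N\ln(2+N/\tau)$. We can thus make their probability less than $\delta^4$ with
$$\ln X\lesssim\ln\big(NL(2+1/\alpha)\big).$$
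The remaining representations have $\ell(R)\lesssim N\ln X$.

*Marginals.* List the bits of $Ny,\ x_1+X,\dots,x_N+X$, most significant first. Their number $D$ is polynomial. We show that the probability of any prefix is computable to error $2^{-p}$ in time polynomial in $p$ and the other parameters.

Fix $y$ and $x_1,\dots,x_t$. Require the other $k=N-t$ coordinates to lie in an integer interval $I=[-X,z]$, with $z<x_t$ if $t\ge1$. The weight of any prefix is a sum or difference of at most $N$ weights of such events.

The weight of such an event is the explicit weight of the fixed coordinates times one further factor. For $\chi=0$, this factor is the $k$th elementary symmetric function of the numbers $\varphi(x)$, $x\in I$. Newton's identities compute it from their first $k$ power sums. For $\chi=1$, the Cauchy–Binet formula shows that the factor is
$$\det\Big[\sum_{x\in I}x^{i+j}\varphi(x)\prod_{l\le t}(x_l-x)^2\Big]_{i,j=0}^{k-1}.$$

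Both cases reduce to sums
$$\sum_{x\in I}x^re^{-\sigma(x-y)^2},\qquad r\le2N,\quad\sigma\in\{\tau,2\tau,\dots,N\tau\}.$$
The interval may be exponentially long. Drop the terms with $\sigma(x-y)^2>p'$. On the remaining interval, replace the exponential by its Taylor polynomial of degree $8p'$ in $\sigma(x-y)^2$. Sum the resulting polynomial exactly by Faulhaber's formula. The error is at most $(2X+1)X^{2N}e^{-p'}$.

The symmetric function and the determinant are polynomials of degree at most $N$ in these sums. Their coefficients and arguments are at most exponential in a polynomial. So is the reciprocal of the total weight, because $\tau<4L+6$. Taking $p'$ to exceed $p$ by a polynomial therefore suffices.

*Preparation.* Generate the $D$ bits in order, by rotations determined by the conditional probabilities [24]. Suppose that the prefix probabilities are known to error $\xi$. At each step, the prefixes of probability below $\sqrt\xi$ have total probability at most $2^D\sqrt\xi$. On the other prefixes, the conditional amplitudes have error $O(\xi^{1/4})$. The total error is $O(D2^{D/2}\xi^{1/4})$, so $\ln(1/\xi)=O(D+L)$ is enough.

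Convert $(y,x)$ reversibly to $(c(R),J)$. Both directions take polynomial time. Prepare the Gaussian on $|J|\le N(X+1)$ by the same method, with $\sigma=\tau/N$, and run that circuit backwards on the $J$ register. By (13), this leaves (12). The truncations contribute less than $4\delta^2<\delta/2$, and the other errors can be made smaller than $\delta/2$. ∎

### The number of qubits

*Proof of part 2.* By taking adjoints if necessary, assume that there is an incoming circle. Let $\Pi$ be the projector onto $(\ker E)^\perp$ on that circle. Its rank is at most $2^b$. Since $E(1-\Pi)=0$, inequality (1) gives
$$\big\|Z(\Sigma)\big((1-\Pi)\otimes1\big)\big\|\le\delta\|Z(\Sigma)\|\le\tfrac32\delta .$$

Contract every other circle with $|R\rangle$. There is at least one such circle, so only the term $R$ of (4) survives. Therefore
$$|w_R|\,\|(1-\Pi)|R\rangle\|\le\tfrac32\delta .$$
Whenever $|w_R|\ge3\delta$, this implies $\langle R|\Pi|R\rangle\ge3/4$. Taking the trace of $\Pi$ gives
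$$2^b\ge\tfrac34\,\nu(L-\ln3). \tag{14}$$
Since $L-\ln3\ge L/2$, Lemma 3 completes the proof. ∎

The same argument bounds each register separately if different circles use different codings and decodings.

For a fixed group, the code also attains the optimal leading constant.

**Corollary.** Fix $N$ and a connected $\Sigma$ with $m,n\ge1$, and let $\delta\to0$. Both $b(L)$ and the least number of qubits per circle in any $\delta$-simulation are asymptotic to
$$\frac{2}{N|\chi|}\log_2\frac1\delta\quad\text{if }\alpha=0,\qquad\qquad\frac{N-1}2\log_2\ln\frac1\delta\quad\text{if }\alpha>0 .$$

*Proof.* For fixed $N$,
$$\ell(R)=\sum_k\log_2(1+p_k)+O\big(1+\log\log(3+\max_kp_k)\big).$$
The factor $(i,j)$ of (2) is at least $N^{-1}\sqrt{(1+p_i)(1+p_{j-1})}$. Each label is the first label of $N-k$ factors and the last label of $k$ factors, where $k$ is its index. Hence $d_R\ge c_N\prod_k(1+p_k)^{N/2}$ for some $c_N>0$. This gives the upper bound for $\alpha=0$. For $\alpha>0$, it follows from $p_k=O(\sqrt L)$, a consequence of (3).

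Conversely, the $(1+T)^{N-1}$ representations with all $p_k\le T$ have $d_R\le(1+T)^{N(N-1)/2}$ and $C_R=O(T^2)$. Choose the largest $T$ for which these bounds guarantee $|w_R|\ge3\delta$, and apply (14). ∎

For the $SU(3)$ operators $\mu$ and $\Delta$ of [5], the optimum is thus asymptotic to $\frac23\log_2(1/\delta)$ qubits per circle at zero or imaginary area. At positive area it is asymptotic to $\log_2\ln(1/\delta)$.

## Discussion

Restricting (4) to $\ell(R)\le b$ preserves the gluing rules. It therefore defines a symmetric monoidal functor into $\mathbf{QC}$ that sends the circle to the code space. Our circuits realize its values up to normalization and the error $\delta$. If every component of every piece has both incoming and outgoing boundary, all norms equal one. The circuits can then be glued with no loss of success probability.

Discs behave differently. Reference [5] proposes to simulate every surface by gluing fixed circuits for $\mu,\Delta,\eta,\epsilon$. The next statement shows that this has an unavoidable cost.

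**Proposition.** Give each of $\eta$ and $\epsilon$ the area $T/(2N)$, with $T>0$. Suppose that four contractions realize multiples of $\mu,\Delta,\eta,\epsilon$, after any fixed invertible change of basis on $\mathcal H$. Then the glued cylinder $\mu(\eta\otimes1)(1\otimes\epsilon)\Delta$ succeeds on the vacuum with probability at most $e^{-2K^2}$, where
$$K=\Big\lfloor \frac N{1+2e^{(T+1)/2}}\Big\rfloor .$$

*Proof.* Call the four multiples $c_\mu,c_\Delta,c_\eta,c_\epsilon$. The vacuum is an eigenvector with eigenvalue one of both the cylinder and $\mu\Delta$. Hence $|c_\mu c_\Delta|\le1$, and the success probability is $|c_\mu c_\Delta c_\eta c_\epsilon|^2$.

Next, $\epsilon\eta=\sum_Rd_R^2e^{-TC_R/N}$, so $|c_\eta c_\epsilon|$ is at most the reciprocal of this sum. We may assume $K\ge1$. For the $K\times K$ Young diagram, (3) gives $C_R\le NK^2$. The hook-content formula gives
$$d_R\ge\Big(\frac{N-K}{2K}\Big)^{K^2}\ge e^{(T+1)K^2/2}.$$
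This single term of the sum is at least $e^{K^2}$. ∎

At fixed 't Hooft area $T$, gluing the generators can thus lose a factor $e^{-\Omega(N^2)}$. Our circuit for the same cylinder succeeds on the vacuum with probability $1-O(\delta)$. This is why we compile each connected component as a whole.

The theorem also makes precise the saving in qubits anticipated in [5]. Storing a highest weight label by label takes at least $N-1$ qubits. The optimal number for a pair of pants, by contrast, does not grow with $N$. At zero area and accuracy $N^{-k}$, it is $\Theta(\sqrt k)$ per circle whenever $k\ge1$ and $N\ge k\ln N$.

These results concern the pure theory in two dimensions, and they do not replace the lattice algorithms [2–4] in higher dimensions. We do not claim that the qubit count in part 3, or the degree of the polynomial gate counts, is optimal. Nor do we claim a quantum speedup, since the entries of (4) are classically computable. Extending the optimal coding to surfaces with Wilson lines remains open.
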